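# Optimal quantum correlated clocks of polylogarithmic size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pauli exclusion can correlate the ticks of an autonomous clock so strongly that the variance of the time taken by $n$ ticks grows like $\ln n$. A finite device sustains this only for a limited number of ticks, and a chain of $N$ sites cannot go much beyond $N^2$. Here we show that a two-leg ladder with explicit couplings sustains it for of order $e^{\pi\sqrt N}$ ticks. Its Fano factor is asymptotically $8\pi\sqrt N\,e^{-\pi\sqrt N}$, and we prove that no two-terminal network of non-interacting fermions does better, even in the constant. We then determine the smallest possible tick-time variance as a function of both $n$ and $N$, and show that the same ladder attains it for all large $n$ at once. The size needed for $n$ correlated ticks thus drops from about $\sqrt n$ sites to $(\ln n/\pi)^2$.

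## I. Introduction

A clock that counts random events drifts. If the intervals between its ticks are independent, the variance of the time $T_n$ taken by $n$ ticks is proportional to $n$, however well each interval is controlled. Much of the theory of autonomous quantum clocks asks how small the constant of proportionality can be at a given dimension, dissipation or resolution [1–4].

Meier, Minoguchi, Blasi, Haack and Huber [5] recently proposed to remove the linear growth itself. Their ticks are the excitations leaving a fully biased chain of free fermions. From the current in the bulk of an infinite chain, and a linearized relation between tick number and tick time, they obtained $\mathrm{Var}[T_n]\sim\ln n$. A finite chain returns to linear growth with a slope set by its Fano factor $F$. The value of the proposal therefore depends on how fast $F$ can fall with the number of sites $N$.

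So far the answer has been a power law. The closed-form chain of Ref. [6] has $F\sim N^{-1}$, and numerical optimization in Ref. [5] gave $F\sim N^{-1.86}$. Yao [7] has since settled the exponent: every chain obeys $F\ge 1/(18N^2)$, and suitable chains reach $F<6/N^2$. Two-dimensional lattices have been studied numerically in the different regime where the Fermi edges of the leads define the transport window [8]. We know of no size law for networks other than chains.

In this work we solve the problem for all networks of non-interacting fermions with one source and one drain. The inverse-square law turns out to be a consequence of the chain geometry. Folding the chain in half and joining facing sites creates interfering paths, and these sharpen the transmission window far more efficiently. With $J$ the tick rate, the best precision available from at most $N$ sites is

$$
\inf J^2\,\mathrm{Var}[T_n]=\big(1+o(1)\big)\left[\frac{\ln n}{\pi^2}+8\pi\sqrt N\,e^{-\pi\sqrt N}\,n\right],
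\tag{1}
$$

as $n$ and $N$ tend to infinity at arbitrary relative speed. One explicit ladder, which does not depend on $n$, attains this value.

## II. Network clock model

We consider $N$ spinless fermionic modes with Hamiltonian $H=\sum_{ij}h_{ij}c_i^\dagger c_j$, where $h$ is any Hermitian matrix ($\hbar=1$). Particles enter at a site $a$ and leave at a different site $b$:

$$
\dot\rho=\mathcal L\rho=-i[H,\rho]+\Gamma_L\mathcal D[c_a^\dagger]\rho+\Gamma_R\mathcal D[c_b]\rho ,
\tag{2}
$$

with $\mathcal D[A]\rho=A\rho A^\dagger-\frac12\{A^\dagger A,\rho\}$. We call such a system a *network*. The clock of Ref. [5] is, after a Jordan–Wigner transformation, the case of tridiagonal $h$ with contacts at the ends.

Every jump $c_b$ is a tick, and we work in the stationary state. We write $N_t$ for the number of ticks in $(0,t]$, and $T_n$ for the time from a typical tick to the $n$th tick after it.

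Let $h_{\rm eff}=h-\frac i2(\Gamma_L|a\rangle\langle a|+\Gamma_R|b\rangle\langle b|)$. The transmission function is

$$
T(E)=\Gamma_L\Gamma_R\left|\langle b|(E-h_{\rm eff})^{-1}|a\rangle\right|^2 .
\tag{3}
$$

It is a rational function of degree at most $2N$, the degree being the larger of those of numerator and denominator. It takes values in $[0,1]$ and vanishes at infinity. We assume it is not identically zero.

This function fixes the entire tick statistics. As for other fermion beams [9,10], the ticks form a determinantal point process. The joint density of ticks at $t_1,\dots,t_k$ is (Appendix A)

$$
\det\big[\mathcal K(t_i-t_j)\big]_{i,j=1}^k,\qquad \mathcal K(\tau)=\int\frac{dE}{2\pi}\,T(E)\,e^{-iE\tau}.
\tag{4}
$$

The tick rate, the diffusion constant $D=\lim_{t\to\infty}\mathrm{Var}[N_t]/t$ and the Fano factor then take their Landauer–Büttiker form,

$$
J=\int\frac{dE}{2\pi}\,T,\qquad D=\int\frac{dE}{2\pi}\,T(1-T),\qquad F=\frac DJ .
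\tag{5}
$$

All constants implied by $O(\cdot)$ below are absolute. In particular, they do not depend on the network.

## III. Network optimization

A small Fano factor requires $T$ to switch quickly between $0$ and $1$. For a chain, $1/T$ is a polynomial, and Markov's inequality limits its slope [7]. A network can also have transmission zeros at finite energy. Placing these just outside the band is the principle of elliptic and cross-coupled filters [11,12]. In approximation theory, the same freedom gives the root-exponential convergence discovered by Newman [13].

For even $N=2m$ we use a ladder of degenerate sites,

$$
H=\sum_{j=1}^{m-1}g_j\big(a_j^\dagger a_{j+1}+b_j^\dagger b_{j+1}\big)+\sum_{j=1}^{m}r_j\,a_j^\dagger b_j+\mathrm{h.c.},
\tag{6}
$$

with the source on $a_1$, the drain on $b_1$, and $\Gamma_L=\Gamma_R=\Gamma$. Energies are measured in units of half the bandwidth. We choose the couplings so that $T=1/(1+K^2)$, where

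$$
K(E)=\prod_{k=1}^{m}\frac{E^2-E_k^2}{1-E_k^2E^2},\qquad
E_k=\tanh\!\Big[\frac\pi2\big(\sqrt{N-1}-\sqrt{2k-1}\big)\Big].
\tag{7}
$$

The real numbers $g_j$, $r_j$ and $\Gamma$ follow from $K$ by one polynomial factorization and the Euclidean algorithm (Appendix B).

The ladder transmits perfectly at $\pm E_k$ and reflects perfectly at $\pm1/E_k$. These points accumulate at the band edges $\pm1$ with the tapered spacing introduced by Ganelius [14]. Products of this type underlie optimal quadrature in Hardy spaces, where they give the error up to constant factors [15].

A rough count explains the choice. In the variable $s=2\,\mathrm{artanh}\,E$, each of the $N$ zeros of $K$ adds an area $\pi^2$ under the graph of $-\ln K^2$. Energies near $s$ have weight $e^{-|s|}$, so a noise of order $e^{-\ell}$ needs only the triangular profile $-\ln K^2\approx\ell-|s|$. Its area is $\ell^2$, which gives $\ell\approx\pi\sqrt N$.

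We prove that this count is correct and cannot be improved. If $F_N$ is the infimum of $F$ over all networks with at most $N$ sites, then

$$
F_N=8\pi\sqrt N\,e^{-\pi\sqrt N}\left[1+O\!\left(\frac{\ln N}{\sqrt N}\right)\right].
\tag{8}
$$

The ladder has a Fano factor of exactly this form (Appendix C). For odd $N$ we use the ladder with $N-1$ sites, which affects only the error term.

The lower bound covers any geometry, complex hoppings, detuned sites and unequal contacts (Appendix D). Its proof has two steps. We first merge all pass bands into one without increasing either the degree or the noise. We then average Newman's integral inequality over a family of auxiliary functions. The average accounts for the unavoidable ripple in $T$ and produces the sharp constant.

For orientation, the leading term of Eq. (8) is $1.4\times10^{-10}$ at $N=80$, whereas every chain of that size has $F>8\times10^{-6}$ [7]. The first number is only indicative, since we have not tracked the constant in the error term.

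## IV. Optimal precision of the ticks

The Fano factor describes only the longest times. To cover all times, let $V_n=\mathrm{Var}[N_{t=n/J}]$. Every network satisfies (Appendix E)

$$
V_n\ge\left[1-O\!\left(\frac{\ln\ln n}{\ln n}\right)\right]\left[\frac{\ln n}{\pi^2}+Fn\right],
\tag{9}
$$

while the ladder satisfies

$$
V_n=\left[1+O\!\left(N^{-1/4}+\frac1{\ln n}\right)\right]\left[\frac{\ln n}{\pi^2}+Fn\right].
\tag{10}
$$

The prefactor $1/\pi^2$ is that of the sine process of random matrix theory [16], which appears in the continuum model of Ref. [5]. Soshnikov [17] observed that this is the slowest asymptotic growth for a fixed translation-invariant kernel, under a regularity condition. Equation (9) is uniform in the kernel, as it must be if the device is allowed to depend on $n$.

It remains to pass from tick numbers to tick times. Reference [5] does so by linearizing in the fluctuations, following Ref. [18]. We prove the relation for every network, with a uniform error (Appendix F):

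$$
J\sqrt{\mathrm{Var}[T_n]}=\sqrt{V_n}+O\big((1+V_n)^{1/3}\big).
\tag{11}
$$

By Eq. (9), $V_n$ is at least of order $\ln n$. Equations (8)–(11) therefore give the main result, Eq. (1), with relative error $O\big((\ln n)^{-1/6}+N^{-1/4}\big)$.

The two terms of Eq. (1) become equal at

$$
n^*=\big(1+o(1)\big)\,\frac{e^{\pi\sqrt N}}{8\pi^2}.
\tag{12}
$$

To postpone this cross-over to $n$ ticks, $(1+o(1))(\ln n/\pi)^2$ sites are thus necessary and sufficient. A chain needs at least of order $\sqrt{n/\ln n}$ sites, by Eq. (9) and the bound of Ref. [7]. Equation (1) also shows that no network of any size has a sub-logarithmic variance.

## V. Resources & robustness

The saving in size does not come at the expense of the tick rate. Using a sum rule of the Bode–Fano type, Yao [7] showed that every network obeys $\min(\Gamma_L,\Gamma_R)/J\ge\ln(1/F)$. That work left open whether one device can be optimal in size and in contact strength together. The ladder is optimal in both, to leading order (Appendix G):

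$$
\frac\Gamma J=\pi\sqrt N+O(1)=\big(1+o(1)\big)\ln\frac1F,\qquad \|h\|\le1+\frac\Gamma2 .
\tag{13}
$$

The gain carries over to finite bias. Suppose that reverse jumps are allowed and each forward jump produces entropy $\Sigma$. The product of the entropy production rate and the relative noise of the net current is then $P=2\Sigma\tanh(\Sigma/2)F+2\Sigma/\sinh\Sigma$, with $F$ the Fano factor at full bias [5,7].

Put $\Sigma_0=\ln(1/F)$. For $\Sigma\ge\Sigma_0$ the first term is at least $2\Sigma_0\tanh(\Sigma_0/2)F$. For $\Sigma\le\Sigma_0$ the second is at least $4\Sigma_0F$. The choice $\Sigma=\Sigma_0+\ln\Sigma_0$ gives $P=(2+o(1))\Sigma_0F$ as $F\to0$. Hence, over all networks with at most $N$ sites and all $\Sigma$,

$$
\inf P=\big(1+o(1)\big)\,16\pi^2N\,e^{-\pi\sqrt N}.
\tag{14}
$$

The optimum over chains is of order $\ln N/N^2$ [7].

Although the ladder has very narrow resonances, it does not amplify static errors. For any network and any Hermitian perturbation $\delta h$ (Appendix G),

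$$
|\delta J|\le2\|\delta h\|_1,\qquad \big|\delta\,\mathrm{Var}[N_t]\big|\le4t\,\|\delta h\|_1 ,
\tag{15}
$$

where $\|\cdot\|_1$ is the trace norm. Errors of at most $\varepsilon$ in the site energies and bonds of the ladder give $\|\delta h\|_1\le4N\varepsilon$. With $N$ of order $\ln^2n$, an accuracy $\varepsilon\ll1/(n\ln n)$ therefore preserves the logarithmic law for $n$ ticks. This worst-case tolerance is demanding, and we claim no advantage over chains in calibration.

The ladder is planar and each site has at most three neighbours, which suits an array of spin-polarized quantum dots with negligible interactions. For qubits, a Jordan–Wigner transformation in the order $a_1,b_1,a_2,b_2,\dots$ turns the rungs into XY couplings and the legs into three-spin terms $\sigma^+\sigma^z\sigma^-$. The jump operators then act on the first two qubits only.

## VI. Outlook

Equation (1) fixes, to leading order, the stationary precision of a clock built from non-interacting fermions between one source and one drain. Interference extends the correlated regime from polynomially many ticks to $e^{\pi\sqrt N}$, but it cannot lower the logarithm. Any further gain has to come from ingredients outside Eq. (2), such as interactions, pairing or several output channels. Clocks with unrestricted Hamiltonians can use their whole Hilbert space [2], and it is natural to ask how much of that advantage is available from local interactions of bounded strength.

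## Appendix A: Determinantal tick statistics

Here we derive Eq. (4) from the master equation.

Eigenvectors of $h$ that vanish on both contacts take no part in the transport and are discarded. All remaining eigenvalues of $h_{\rm eff}$ lie in the open lower half plane. The stationary state is Gaussian without anomalous correlations, and $C_{ij}=\langle c_j^\dagger c_i\rangle$ is given by [5]

$$
C=\Gamma_L\int_0^\infty ds\;e^{-ih_{\rm eff}s}|a\rangle\langle a|e^{ih_{\rm eff}^\dagger s}.
$$

Start in this state and divide time into steps of length $\delta$. In step $k$, attach a filled mode $l_k$ and an empty mode $d_k$, apply

$$
\exp\Big[-i\delta H-i\sqrt{\delta}\,\big(\sqrt{\Gamma_L}\,c_a^\dagger l_k+\sqrt{\Gamma_R}\,c_b^\dagger d_k+\mathrm{h.c.}\big)\Big],
$$

and measure $d_k^\dagger d_k$. On states commuting with parity, the outcome $1$ acts as $\rho\mapsto\delta\,\Gamma_Rc_b\rho c_b^\dagger+O(\delta^2)$. The sum over outcomes acts as $1+\delta\mathcal L+O(\delta^2)$. (In this appendix the network is fixed, and the constants may depend on it.) The probability of outcome $1$ at $k$ distinct given times, divided by $\delta^k$, therefore converges to the joint tick density.

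No mode $d_k$ interacts twice, so all measurements can be postponed to the end. The total state is then Gaussian without anomalous correlations. By Wick's theorem, the probability is the determinant of the matrix $\langle d_j^\dagger d_i\rangle$ of outgoing modes.

To leading order, the outgoing $d_i$ equals $-i\sqrt{\delta\Gamma_R}\,c_b(t_i)$ plus a multiple of its empty input, which does not contribute. For $\tau=t_i-t_j\ge0$, the vector $c(t_i)$ equals $e^{-ih_{\rm eff}\tau}c(t_j)$ plus later inputs, which are uncorrelated with $c(t_j)$. Hence

$$
\frac{\langle d_j^\dagger d_i\rangle}{\delta}\to\Gamma_R\langle b|e^{-ih_{\rm eff}\tau}C|b\rangle=\int_0^\infty ds\,\phi(s+\tau)\overline{\phi(s)},
$$

where $\phi(s)=\sqrt{\Gamma_L\Gamma_R}\,\langle b|e^{-ih_{\rm eff}s}|a\rangle$. The Fourier transform of $\phi$ on $s\ge0$ has squared modulus $T(E)$. By Plancherel's theorem the limit is $\mathcal K(\tau)$, which proves Eq. (4).

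## Appendix B: Construction of the ladder

We now construct couplings that realize Eq. (7). The method is the even/odd-mode synthesis of symmetric filters [12].

Write $K=p/q$, with $p=\prod_k(z^2-E_k^2)$ and $q=\prod_k(1-E_k^2z^2)$. These polynomials have no common zero, and $q$ has degree $N-2$ because $E_m=0$. Thus $p-iq$ is even, monic and without real zeros. Its zeros are $\pm z_1,\dots,\pm z_m$, with $\mathrm{Im}\,z_j<0$. They lie on the unit circle, since $|K|<1$ inside it and $|K|>1$ outside. Define

$$
e(z)=\prod_j(z-z_j),\qquad o(z)=\prod_j(z+\bar z_j),\qquad \Gamma=-2\sum_j\mathrm{Im}\,z_j .
\tag{B1}
$$

With a star denoting conjugated coefficients, $p-iq=e\,o^*$ and $p+iq=e^*o$.

Write $e=P_0+\frac{i\Gamma}2P_1$, where $P_0$ and $P_1$ are real and monic, of degrees $m$ and $m-1$. All zeros of $e$ lie in the open lower half plane. By the Hermite–Biehler theorem [19], $P_0$ and $P_1$ therefore have real, simple, interlacing zeros. The Euclidean algorithm then takes the form

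$$
P_{j-1}=(z-r_j)P_j-g_j^2P_{j+1},\qquad P_m=1,\quad P_{m+1}=0,
\tag{B2}
$$

with monic $P_j$, real $r_1,\dots,r_m$ and positive $g_1,\dots,g_{m-1}$. These are the couplings in Eq. (6).

To verify this, pass to the modes $(a_j\pm b_j)/\sqrt2$. The matrix $h_{\rm eff}$ splits into two chains with hoppings $g_j$, site energies $\pm r_j$, and an additional $-i\Gamma/2$ on the first site. By Eq. (B2), the $+$ chain has characteristic polynomial $e$ and first-site Green's function $G_+=P_1/e$. Hence $1-i\Gamma G_+=e^*/e$.

Reversing the signs of all $r_j$ replaces $P_j(z)$ by $(-1)^{m-j}P_j(-z)$, and so replaces $e$ by $o$. Hence $1-i\Gamma G_-=o^*/o$. The Green's function from $a_1$ to $b_1$ is $(G_+-G_-)/2$, so for real energies

$$
T=\frac14\left|\frac{e^*}{e}-\frac{o^*}{o}\right|^2=\frac{q^2}{|e\,o^*|^2}=\frac{q^2}{p^2+q^2}=\frac1{1+K^2}.
$$

## Appendix C: Noise of the ladder

This appendix proves the upper bound in Eq. (8). We estimate the product (7) pointwise and then integrate.

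### 1. Pointwise estimate

Put $M=N-1$ and $\ell=\pi\sqrt M$. Define an increasing map $\sigma:[0,M]\to[-\ell,\ell]$ by $\sigma(y)=-\ell+\pi\sqrt{2y}$ for $y\le M/2$, and $\sigma(M-y)=-\sigma(y)$. It satisfies

$$
\sigma'=\frac{\pi^2}{\ell-|\sigma|},\qquad|\sigma''|=\frac{\pi^4}{(\ell-|\sigma|)^3}.
$$

Let $B(x)=K(x)/x$, $x=\tanh(s/2)$ and $\kappa(u)=\ln|\tanh(u/2)|$. The function $\kappa$ is even and negative, with $\int\kappa=-\pi^2/2$. The addition formula for $\tanh$ gives

$$
\ln|B(x)|=\sum_{k=1}^Mf\big(k-\tfrac12\big),\qquad f(y)=\kappa\big(\sigma(y)-s\big).
$$

This is a midpoint rule for $\int_0^Mf$. On an interval with integer endpoints, the error of that rule is at most $\int|f'|$, and also at most $\int|f''|$.

Fix $s$ with $d=\ell-|s|\ge40$, and let $y_0=\sigma^{-1}(s)$. Where $|\sigma-s|\le d/2$, the derivative $\sigma'$ is comparable to $1/d$ and smaller than $1/2$, and $\sigma''=O(d^{-3})$. On each side of $y_0$ we can therefore choose one integer with $|\sigma-s|\in[1,2]$ and one with $|\sigma-s|\in[d/2-1,d/2]$. These four integers divide $[0,M]$ into five intervals.

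On the two outer intervals, $f$ is monotone and $O(e^{-d/2})$, so the error is $O(e^{-d/2})$. The two intermediate intervals have length $O(d)$ and $f''=O(d^{-2})$, so the error is $O(1/d)$.

On the central interval $[\alpha,\beta]$, both $y_0-\alpha$ and $\beta-y_0$ are comparable to $d$. With $u=\sigma(y)-s$, write

$$
f(y)=\ln|y-y_0|+\ln\frac{\tanh(u/2)}{u}+\ln\frac{\sigma(y)-\sigma(y_0)}{y-y_0}.
$$

The second term has second derivative $O(d^{-2})$, and the third has first derivative $O(d^{-2})$. Each contributes an error $O(1/d)$. For the first term, the reflection formula for the gamma function gives

$$
\prod_{k=\alpha+1}^{\beta}\big|k-\tfrac12-y_0\big|=\frac{|\cos\pi y_0|}{\pi}\,\Gamma\big(\beta-y_0+\tfrac12\big)\,\Gamma\big(y_0-\alpha+\tfrac12\big).
$$

By Stirling's formula, $\ln\Gamma(z+\frac12)=z\ln z-z+\frac12\ln2\pi+O(1/z)$, the error for this term is $\ln|2\cos\pi y_0|+O(1/d)$. Altogether,

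$$
\ln|B|=\int_0^Mf\,dy+\ln|2\cos\pi y_0|+O(1/d).
$$

In the integral we substitute $u=\sigma(y)$. Extending the range beyond $|u|=\ell$ adds a positive amount, so

$$
\int_0^Mf\,dy\le\frac1{\pi^2}\int_{-\infty}^\infty\kappa(u-s)(\ell-|u|)\,du=-\frac d2+O(e^{-|s|}).
$$

For $s\ge0$, the last step uses $\ell-|u|=(\ell-u)-2|u|\,\mathbf 1_{u<0}$ and the evenness of $\kappa$. The case $s<0$ is symmetric. We conclude that, for $d\ge40$,

$$
B^2\le4\cos^2(\pi y_0)\,e^{-d}\Big[1+O\big(d^{-1}+e^{-|s|}\big)\Big].
\tag{C1}
$$

### 2. Integration

We have $dx\le2e^{-|s|}ds$. The region $d<40$ contributes $O(e^{-\ell})$ to the integrals below, because $|B|\le1$ on $[-1,1]$. On the remaining region,

$$
\int\cos^2(\pi y_0)\,ds=\ell-40+\frac12\int\cos(2\pi y)\,\sigma'(y)\,dy=\ell+O(1),
$$

since $\sigma'$ is bounded there and monotone on each half. Equation (C1) now gives

$$
\int_{-1}^1B^2dx\le8e^{-\ell}\big(\ell+O(\ln\ell)\big),\qquad\int_{-1}^1B^4dx=O(e^{-\ell}).
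\tag{C2}
$$

Let $\chi$ be the indicator function of $[-1,1]$. Both $T(1-T)$ and $|T-\chi|$ are at most $\min(K^2,K^{-2})$. Using $K(1/x)=1/K(x)$,

$$
\int_{\mathbb R}\min(K^2,K^{-2})\,dx=\int_{-1}^1K^2(1+x^{-2})\,dx\le2\int_{-1}^1B^2dx .
$$

Thus $2\pi D\le16e^{-\ell}(\ell+O(\ln\ell))$ and $2\pi J=2+O(\ell e^{-\ell})$. Since $\ell=\pi\sqrt N+O(N^{-1/2})$, this is the upper bound in Eq. (8). The same substitution gives

$$
\|T-\chi\|_2^2\le2\int_{-1}^1B^4dx=O(e^{-\ell}).
\tag{C3}
$$

## Appendix D: Lower bound for all networks

Here we prove the lower bound in Eq. (8). We use only that $T$ is rational of degree at most $2N$, takes values in $[0,1]$ and vanishes at infinity.

### 1. Merging the pass bands

Let $R=(1-T)/T$ and $\varphi(R)=R/(1+R)^2$. The noise integral is

$$
\mathcal N=\int T(1-T)\,dx=\int\varphi(R)\,dx .
$$

If $R\ge1$ everywhere, then $F\ge1/2$ and there is nothing to prove. Otherwise, the closure of $\{R<1\}$ consists of finitely many disjoint intervals $[u_j,v_j]$, $j=1,\dots,k$. Rescaling the energy does not change $F$, so we take their total length to be $2$. Since $\min(T,1-T)\le2T(1-T)$, we have $\int T\le2+2\mathcal N$, and

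$$
F\ge\frac{\mathcal N}{2+2\mathcal N}.
\tag{D1}
$$

We now use the measure-preserving map of Boole [20] and of Stein and Weiss [21]. Put

$$
w(z)=\prod_j\frac{z-u_j}{z-v_j}=1+\sum_j\frac{\beta_j}{z-v_j},\qquad\zeta=\frac{w+1}{w-1}.
$$

The residues $\beta_j$ are positive and sum to $2$. Hence $\zeta$ maps the upper half plane to itself. It has the form $\zeta=Z_1/Z_2$, with coprime monic polynomials of degrees $k$ and $k-1$.

Each real $y$ therefore has $k$ real preimages $x_j(y)$, each increasing in $y$. As the roots of $Z_1-yZ_2$, they sum to $y$ plus a constant. So $\sum_jx_j'(y)=1$, which means that $\zeta$ preserves Lebesgue measure. Moreover, $|\zeta|<1$ exactly where $w<0$, that is, inside the intervals.

Define

$$
R_*(y)=\prod_{j=1}^kR\big(x_j(y)\big).
$$

Each linear factor $x-\alpha$ of the numerator or denominator of $R$ contributes $(-1)^k[Z_1(\alpha)-yZ_2(\alpha)]$, a nonzero polynomial of degree at most one in $y$. Thus $R_*$ is rational of degree at most $2N$.

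All factors $R(x_j(y))$ are at most $1$ if $|y|<1$, and at least $1$ if $|y|>1$. Since $\varphi$ increases on $[0,1]$ and decreases on $[1,\infty)$, it follows that $\varphi(R_*(\zeta(x)))\le\varphi(R(x))$ almost everywhere. Integrating,

$$
\int\varphi(R_*)\,dx\le\mathcal N,\qquad R_*\le1\ \text{ for }|x|<1,\qquad R_*\ge1\ \text{ for }|x|>1 .
\tag{D2}
$$

### 2. A sum rule

Let $d\mu=2\,dx/|1-x^2|$, which is invariant under $x\mapsto1/x$. Every nonzero rational function $Q$ satisfies

$$
\int_{-1}^1\ln\left|\frac{Q(x)}{Q(1/x)}\right|d\mu\ge-\pi^2\deg Q .
\tag{D3}
$$

This is a form of Newman's inequality [13]. To prove it, set $v=(1+x)/(1-x)$, so that $d\mu=dv/v$ and $x\mapsto1/x$ becomes $v\mapsto-v$. As a function of $v$, $Q$ has at most $2\deg Q$ linear factors $v-\alpha$. Those with $\alpha=0$ contribute nothing. Each of the others contributes, in modulus, at most

$$
\int_0^\infty\ln\frac{v+|\alpha|}{\big|v-|\alpha|\big|}\,\frac{dv}v=\frac{\pi^2}2 .
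$$

In this appendix we set $\ell=\pi\sqrt N$ and $\lambda=4e^{-\ell}$. For $y\in[-2,2]$ we apply Eq. (D3) to

$$
Q_y=\frac{R_*-y^2A}{1+y^2AR_*},\qquad A(x)=\frac{\lambda(1-x^2)}{(1-x^2)^2+4\lambda^2},
$$

which has degree at most $2N+4$. Note that $|A|\le1/4$. With $Y=\min(R_*,1/R_*)$, the quantity

$$
\frac{\big|Y-y^2|A|\big|}{1+y^2|A|Y}\le\big|Y-y^2|A|\big|\le1
$$

on the left equals $|Q_y|$ for $|x|<1$ and $1/|Q_y|$ for $|x|>1$. Its logarithm is nowhere positive, so we may restrict the integration to $\Omega=\{x\in\mathbb R:|1-x^2|\ge\lambda\}$. This gives

$$
\int_\Omega\ln\big|Y-y^2|A|\big|\,d\mu\ge-\pi^2(2N+4).
\tag{D4}
$$

### 3. Averaging

Let $d\nu=(2\pi)^{-1}\sqrt{4-y^2}\,dy$ be the semicircle law. Its logarithmic potential satisfies $\int\ln|u-y|\,d\nu(y)\le u^2/4-1/2$ for all real $u$ [22]. Adding the cases $u=\pm\sqrt X$,

$$
U(X):=\int\ln|X-y^2|\,d\nu(y)\le\frac X2-1\qquad(X\ge0).
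$$

Also $U(X)\le\ln X$ for $X\ge4$.

Take $X=Y/|A|$, and abbreviate $\varphi=\varphi(R_*)=Y/(1+Y)^2$. If $X\le40$, the inequality $\varphi\ge Y-2Y^2$ gives $X/2\le\varphi/(2|A|)+1600|A|$. If $X\ge40$, the inequality $\varphi\ge Y/4$ gives $\ln X\le X/8-1\le\varphi/(2|A|)-1$. In both cases,

$$
U(X)\le\frac{\varphi}{2|A|}-1+1600|A| .
$$

We average Eq. (D4) over $\nu$. The integrand has one sign, so the integrals may be exchanged:

$$
-\pi^2(2N+4)\le\int_\Omega\left[\ln|A|-1+\frac{\varphi}{2|A|}+1600|A|\right]d\mu .
\tag{D5}
$$

For the last two terms we use $\int_\Omega(1-x^2)^{-2}dx=O(1/\lambda)$. Since $|A|\le\lambda/|1-x^2|$, the fourth term is $O(1)$. By Eq. (D2) and $\varphi\le1/4$, the third is

$$
\int_\Omega\varphi\left[\frac1\lambda+\frac{4\lambda}{(1-x^2)^2}\right]dx\le\frac{\mathcal N}\lambda+O(1).
$$

For the first two terms, put $x=\tanh(s/2)$ inside the band and $x=\coth(s/2)$ outside. In each region $d\mu=|ds|$, the set $\Omega$ corresponds to $|s|\le\ell+O(e^{-\ell})$, and

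$$
\ln|A|\le\ln\frac{\lambda}{|1-x^2|}=|s|-\ell+2\ln\big(1\pm e^{-|s|}\big).
$$

Each region therefore contributes at most $-\ell^2-2\ell+O(1)$. Since $\ell^2=\pi^2N$, Eq. (D5) reduces to

$$
\mathcal N\ge\lambda\big(4\ell-O(1)\big)=16\,e^{-\ell}\big(\ell-O(1)\big).
$$

Together with Eq. (D1), this gives $F\ge8e^{-\ell}(\ell-O(1))$ and completes the proof of Eq. (8).

## Appendix E: Number variance

We now prove Eqs. (9) and (10). Write $V=\mathrm{Var}[N_t]$. By Eq. (4), $V=Jt-\iint_{[0,t]^2}|\mathcal K(\tau-\tau')|^2\,d\tau\,d\tau'$. In frequency space,

$$
V=\int\frac{d\omega}{2\pi}\,\Phi(\omega)S(\omega),\qquad
\Phi(\omega)=\frac{4\sin^2(\omega t/2)}{\omega^2},\qquad
S(\omega)=\int\frac{dE}{2\pi}\,T(E)\big[1-T(E+\omega)\big].
\tag{E1}
$$

Here $\int\Phi\,d\omega/2\pi=t$, and

$$
S(\omega)=D+\frac1{4\pi}\,\|T(\cdot+\omega)-T\|_2^2 .
\tag{E2}
$$

In particular, $S$ is even and $S\ge D$.

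### 1. Lower bound

For $u,v,w\in[0,1]$ we have $u(1-w)\le u(1-v)+v(1-w)$. Hence $S(\omega+\omega')\le S(\omega)+S(\omega')$.

Put $\eta=\pi/t$. On $[0,\eta]$ we have $\Phi\ge4/\eta^2$ and $S(\omega)+S(\eta-\omega)\ge S(\eta)$. Keeping only $|\omega|\le\eta$ in Eq. (E1) therefore gives

$$
\frac{2S(\eta)}{\eta}\le\pi V .
\tag{E3}
$$

For $\Lambda\ge1$, let $\Phi_\Lambda(\omega)=4\sin^2(\omega t/2)/(|\omega|+\Lambda\eta)^2\le\Phi(\omega)$. Since $\int\Phi_\Lambda\,d\omega/2\pi\le t/\Lambda$ and $S\ge D$,

$$
\int\frac{d\omega}{2\pi}\,(\Phi-\Phi_\Lambda)S\ge\Big(1-\frac1\Lambda\Big)Dt .
\tag{E4}
$$

In the remaining integral we pair $\omega$ with $\omega+\eta$. This shift turns $\sin^2$ into $\cos^2$, and $S(\omega+\eta)\ge S(\omega)-S(\eta)$. Thus

$$
\int\Phi_\Lambda S\,d\omega\ge\int_0^\infty\big[(\Phi_\Lambda S)(\omega)+(\Phi_\Lambda S)(\omega+\eta)\big]d\omega\ge\int_0^\infty\frac{4\,[S(\omega)-S(\eta)]}{(\omega+2\Lambda\eta)^2}\,d\omega .
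\tag{E5}
$$

By Eq. (E3), the term containing $S(\eta)$ is at least $-\pi V/\Lambda$.

The weight $W(\omega)=(|\omega|+2\Lambda\eta)^{-2}$ is even and decreasing in $|\omega|$. Among functions with $0\le T\le1$ and $\int T=2\pi J$, the integral $\iint T(E)W(E-E')T(E')$ is largest for the indicator of an interval. Indeed, Riesz's inequality replaces $T$ by its symmetric decreasing rearrangement, and the bathtub principle then applies to each of the two factors in turn [23].

We may therefore replace $S(\omega)$ in Eq. (E5) by its value for an interval, $\min(\omega/2\pi,J)$. The resulting integral is $(2/\pi)\ln(1+Jt/\Lambda)$. Dividing by $2\pi$ and adding Eq. (E4),

$$
\Big(1+\frac1{2\Lambda}\Big)V\ge\Big(1-\frac1\Lambda\Big)Dt+\frac1{\pi^2}\ln\Big(1+\frac{Jt}\Lambda\Big).
$$

The choice $t=n/J$ and $\Lambda=\ln n$ gives Eq. (9).

### 2. The ladder

By Eqs. (E1) and (E2), $\sqrt{V-Dt}$ is a seminorm of $T$. Its square on any function $u$ is at most $t\|u\|_2^2/\pi$. On $\chi$, its square is the number variance of the sine process of density $1/\pi$, which is $\pi^{-2}\ln t+O(1)$ for $t\ge1$ [16].

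Take $t=n/J$, where $J=1/\pi+o(1)$. The triangle inequality and Eq. (C3) give

$$
\sqrt{V_n-Fn}=\sqrt{\pi^{-2}\ln n+O(1)}+O\Big(\sqrt{n\,e^{-\pi\sqrt N}}\Big).
$$

By Eq. (8), the last term is $O(N^{-1/4}\sqrt{Fn})$. Squaring gives Eq. (10).

## Appendix F: From tick numbers to tick times

This appendix proves Eq. (11), in units where $J=1$. The variable $T_n$ is defined under the Palm distribution, that is, conditioned on a tick at time $0$. We use three standard facts.

1. For a determinantal process with a Hermitian, locally trace class kernel, the number of points in a bounded interval is distributed as a sum of independent Bernoulli variables. Their parameters are the eigenvalues of the kernel restricted to that interval [24].
2. Conditioned on a point at $0$, the other points are determinantal with kernel $\mathcal K(t-t')-\mathcal K(t)\overline{\mathcal K(t')}/\mathcal K(0)$ [25].
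3. For a stationary simple point process of unit rate that almost surely has points, $\mathrm E[T_n]=n$ [26].

By the first fact, $\mathrm{Var}[N_t]\le t$, so there are almost surely infinitely many ticks. Let $\tau_j$ be the time of the $j$th tick after $0$ in the unconditioned process. Norms $\|\cdot\|_p$ in this appendix refer to moments of random variables.

### 1. Unconditioned tick times

Put $Z=N_n-n$, so that $\|Z\|_2^2=V_n$. For $u\ge-n$ define

$$
\Delta(u)=N_{n+u}-N_n-u,\qquad M=\sup_{u\ge-n}\frac{1+|\Delta(u)|}{(1+|u|)^{2/3}} .
$$

For integer $k$, the variable $\Delta(k)$ is, up to sign, a centred Bernoulli sum of variance at most $|k|$. Hence $\mathrm E|\Delta(k)|^{12}=O(k^6)$. Between consecutive integers, $|\Delta|$ exceeds the larger of its two endpoint values by at most $1$, because $N_t$ is monotone. Therefore

$$
\mathrm E[M^{12}]=O\Big(\sum_{k\in\mathbb Z}(1+|k|)^{6-8}\Big)=O(1).
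$$

Let $\xi=\tau_j-n$, with $j=n$ or $j=n+1$. The identity $N_{\tau_j}=j$ reads $Z+\Delta(\xi)+\xi=j-n$. It follows that

$$
|\xi+Z|\le M(1+|\xi|)^{2/3}\le\tfrac13M^3+\tfrac23(1+|\xi|).
$$

Thus $|\xi|\le3|Z|+M^3+2$. Applying Hölder's inequality to the first bound,

$$
\|\xi+Z\|_2\le\|M\|_6\,\big\|1+|\xi|\big\|_2^{2/3}=O\big((1+V_n)^{1/3}\big).
\tag{F1}
$$

### 2. Conditioning on a tick

By the second fact, conditioning subtracts a positive operator of rank one from the kernel. On $(0,t]$, the new eigenvalues $\lambda_j'$ therefore interlace with the old ones, $\lambda_{j+1}\le\lambda_j'\le\lambda_j$. By the first fact, the conditioned count lies between $N_t-1$ and $N_t$ in stochastic order. Equivalently,

$$
\Pr(\tau_{n+1}\le t)\le\Pr(T_n\le t)\le\Pr(\tau_n\le t).
$$

The positive and negative parts of $T_n-n$ are monotone functions of $T_n$. So $\|(T_n-n)_\pm\|_2$ lies between the corresponding norms for $\tau_n$ and $\tau_{n+1}$. By Eq. (F1), it differs from $\|Z_\mp\|_2$ by $O((1+V_n)^{1/3})$. Combining the two parts and using $\mathrm E[T_n]=n$ gives Eq. (11).

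## Appendix G: Coupling strengths and static errors

We finish with the proofs of Eqs. (13) and (15).

### 1. Contacts and hoppings

We use the notation of Appendices B and C. For real $x_0$, the symmetric integral of $\ln\big(|x-z|^2/(x-x_0)^2\big)$ over the real line is $2\pi|\mathrm{Im}\,z|$. Since $1+K^{-2}=|p-iq|^2/p^2$, Eq. (B1) gives

$$
2\pi\Gamma=\int_{\mathbb R}\ln(1+K^{-2})\,dx=-2\int_{-1}^1\ln|B|\,dx+O(1).
$$

The remainder consists of $-2\int_{-1}^1\ln|x|\,dx$ and a positive term no larger than $\int\min(K^2,K^{-2})\,dx$.

Let $\psi$ be the convolution of $-\kappa$ with $dx/ds=1/(2\cosh^2(s/2))$. It has integral $\pi^2$, a finite first absolute moment and finite total variation. By the midpoint rule,

$$
-\int_{-1}^1\ln|B|\,dx=\sum_{k=1}^M\psi\big(\sigma(k-\tfrac12)\big)=\frac1{\pi^2}\int_{-\ell}^{\ell}\psi(u)(\ell-|u|)\,du+O(1)=\ell+O(1).
$$

So $\Gamma=\ell/\pi+O(1)$. With $J=1/\pi+O(\ell e^{-\ell})$, this gives $\Gamma/J=\pi\sqrt N+O(1)$.

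To bound the hoppings, bring either block of $h_{\rm eff}$ to triangular form by a unitary transformation. Its diagonal entries have modulus $1$. For a triangular matrix, the off-diagonal entries of the Hermitian and anti-Hermitian parts have equal moduli. The anti-Hermitian part has Hilbert–Schmidt norm $\Gamma/2$, so $\|h\|\le1+\Gamma/2$.

### 2. Static errors

Write $\delta h=\sum_k\epsilon_k|k\rangle\langle k|$ in its eigenbasis. Let $G$ and $G'$ be the resolvents of $h_{\rm eff}$ and $h_{\rm eff}+\delta h$. Transmission amplitudes have modulus at most $1$, and $G'-G=G'\,\delta h\,G$. Hence

$$
|\delta T|\le2\sum_k|\epsilon_k|\;\sqrt{\Gamma_R}\,|\langle b|G'|k\rangle|\;\sqrt{\Gamma_L}\,|\langle k|G|a\rangle| .
$$

By Plancherel's theorem,

$$
\int\frac{dE}{2\pi}\,\Gamma_R|\langle b|G'|k\rangle|^2=\int_0^\infty ds\;\Gamma_R\big|\langle b|e^{-i(h_{\rm eff}+\delta h)s}|k\rangle\big|^2\le1,
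$$

because this is the norm lost through the drain. The same bound holds for the other factor, using the adjoint evolution. The Cauchy–Schwarz inequality then gives $\int|\delta T|\,dE/2\pi\le2\|\delta h\|_1$.

This bounds $|\delta J|$. By Eq. (E1) it also gives $|\delta S(\omega)|\le4\|\delta h\|_1$ for every $\omega$, which proves Eq. (15).
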